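\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Almost maximal and Weingarten hypersurfaces]
{A Calabi--Bernstein theorem for almost maximal and Weingarten hypersurfaces in the Lorentz--Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C42, 53C50, 35J60, 35B53}


\keywords{Spacelike hypersurface, Calabi--Bernstein theorem, Weingarten hypersurface, curvature pinching, maximum principle}

\begin{abstract}
We show that the Calabi--Cheng--Yau theorem holds for a curvature inequality: in every dimension there is $\eps_n>0$ such
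that an entire spacelike graph with $|H|\le\eps_n\|A\|$ is a hyperplane. The inequality is needed only where the graph is
almost convex or almost concave, and $H$ may be replaced by a uniformly elliptic function of the shape operator with
Lipschitz dependence on the normal. No completeness, gradient bound or curvature bound is assumed. This solves, in all
dimensions, the Calabi--Bernstein problem for elliptic Weingarten equations satisfied by hyperplanes, without concavity or
uniform ellipticity. Finally, we prove that the entire spacelike graphs whose Riemannian and Lorentzian mean curvatures
agree are hyperplanes.
\end{abstract}

\maketitle

\section{The Lorentz--Minkowski space}
For $n\ge2$, write $\LL^{n+1}$ for $\R^n\times\R$ with the metric $|dx|^2-dt^2$. Its future-pointing unit timelike vectors
form the hyperbolic space $\HH^n$, whose distance we denote by $d$. We parametrize $\HH^n$ by
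\[
\nu(p)=W_p\,(p,1),\qquad W_p=(1-|p|^2)^{-1/2},\qquad |p|<1 .
\]
Balls $B_R\subset\R^n$ are closed and centered at the origin, convergence of functions is locally uniform, and Lorentz
transformations are linear and preserve the time orientation.

The graphs of $1$-Lipschitz functions $u:\R^n\to\R$ are the sets which meet every timelike line exactly once. Hence a
Lorentz transformation $L$ takes the graph of $u$ to the graph of another $1$-Lipschitz function $Lu$. By the
Arzel\`a--Ascoli theorem, $Lu$ depends continuously on $(L,u)$. This action commutes with the dilations $u^R(x)=u(Rx)/R$.
For $p=\sigma e$, with $|e|=1$ and $0\le\sigma<1$, the boost taking $\nu(p)$ to $\nu(0)$ is
\[
L_p(x,t)=\bigl(x-(x\cdot e)e+W_p(x\cdot e-\sigma t)e,\ W_p(t-p\cdot x)\bigr).
\]
Every Lorentz transformation is a boost followed by an element of $O(n)$.

At large scales a spacelike graph may look like a null hyperplane. The following normalization rules this out. We call $u$
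\textit{balanced} if $u(0)=0$ and $u(e_i)=u(-e_i)$ for the canonical basis $e_1,\dots,e_n$. The only balanced affine
function is $0$.

\begin{lemma}\label{boost}
Let $u:\R^n\to\R$ be $1$-Lipschitz, with $u(0)=0$.
\begin{itemize}
\item[(a)] If $u$ is $\sigma$-Lipschitz and $u(se)=\sigma s$ for a unit vector $e$ and all $s\in\R$, then
$u(x)=\sigma e\cdot x$.
\item[(b)] Suppose that $|u(x)|\le\sigma|x|$ near the origin for some $\sigma<1$. If $p_k\to e$ with $|e|=1$, then
$L_{p_k}u(x)\to-e\cdot x$. Moreover, $L_pu$ is balanced for some $p$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), let $s\to+\infty$ in $\sigma(s-|x-se|)\le u(x)\le\sigma(|x+se|-s)$.

For (b), write $p_k=\sigma_k\omega_k$ with $|\omega_k|=1$. The boost $L_{p_k}$ sends $(s\omega_k,u(s\omega_k))$ to
$(s'\omega_k,t')$, where
\[
s'=W_{p_k}\bigl(s-\sigma_ku(s\omega_k)\bigr),\qquad s'+t'=W_{p_k}(1-\sigma_k)\bigl(s+u(s\omega_k)\bigr).
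\]
Let $s$ run over a small fixed interval around $0$. Then $s'$ covers any given bounded interval for large $k$, while
$s'+t'\to0$ uniformly. Thus every subsequential limit $v$ of $L_{p_k}u$ satisfies $v(s'e)=-s'$ for all $s'$, and (a) gives
$v(x)=-e\cdot x$. It follows that the map with components $\frac12\bigl(L_pu(-e_i)-L_pu(e_i)\bigr)$ extends continuously
to $p\in B_1$ as the identity on $\partial B_1$. By Brouwer's theorem it has a zero.
\end{proof}

\section{Almost maximal hypersurfaces in the Lorentz--Minkowski space}
An \textit{entire spacelike graph} is the graph of a function $u\in C^2(\R^n)$ with $|Du|<1$. Every connected complete
spacelike hypersurface is of this form, because its projection to $\R^n$ does not decrease lengths and is therefore a
covering map \cite[Chapter VIII, Lemma 8.1]{KN}. An entire spacelike graph, on the other hand, need not be complete.

At a point where $Du=p$ and $D^2u=M$, the normal is $N=\nu(p)$, the tangent vectors are $J_p\xi=(\xi,p\cdot\xi)$, and the
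shape operator $A=A(p,M)$ is given by
\[
\langle AJ_p\xi,J_p\xi\rangle=W_p\,M(\xi,\xi).
\]
Its eigenvalues are the principal curvatures $\kappa_1,\dots,\kappa_n$, and $H=\frac1n\tr A$. We put
\[
\kappa^+(A)=\max\{0,\kappa_1,\dots,\kappa_n\},\quad \kappa^-(A)=\kappa^+(-A),\quad \|A\|=\max\{\kappa^+(A),\kappa^-(A)\}.
\]
When $A=A(p,M)$ we denote these numbers by $\kappa_p^\pm(M)$ and $\|M\|_p$. Thus
\[
\kappa^+_p(M)=\max\Bigl\{0,\ \max_{\xi\ne0}\frac{W_p\,M(\xi,\xi)}{|\xi|^2-(p\cdot\xi)^2}\Bigr\},
\]
which is monotone and subadditive in $M$.

Calabi \cite{Ca} for $n\le4$, and Cheng and Yau \cite{CY} for every $n$, proved that the entire spacelike graphs with $H=0$
are hyperplanes. The Calabi--Bernstein problem for Weingarten hypersurfaces asks whether the same holds for every elliptic
relation $f(\kappa_1,\dots,\kappa_n)=0$ with $f(0)=0$. The proof in \cite{CY} differentiates the equation twice. For a
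general $f$ this produces terms of no definite sign, and for an inequality it cannot be done at all. We will instead
compare a graph with its own translates.

Fix $0<\lambda\le\Lambda$. By a \textit{curvature function} we mean a function $F(N,A)$ of a point $N\in\HH^n$ and a
self-adjoint endomorphism $A$ of $N^\perp=T_N\HH^n$ such that $F(N,0)=0$ and
\begin{itemize}
\item[(F1)] $\lambda\|B\|\le F(N,A+B)-F(N,A)\le\Lambda\|B\|$ whenever $B\ge0$;
\item[(F2)] $|F(N',TAT^{-1})-F(N,A)|\le\Lambda\,d(N,N')\,\|A\|$, where $T$ is the parallel transport along the geodesic
from $N$ to $N'$.
\end{itemize}
The basic example is $F=\tr A$, with $\lambda=1$ and $\Lambda=n$. A constant will be called \textit{universal} if it
depends only on $n,\lambda,\Lambda$. Splitting $A-A'$ into its positive and negative parts, we get from (F1)
\begin{equation}\label{pucci}
F(N,A)-F(N,A')\le\Lambda\kappa^+(A-A')-\lambda\kappa^-(A-A').
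\end{equation}

For $0\le\eps\le\lambda/2$ and $0<\eta\le\infty$, let $\cS(\eps,\eta)$ be the set of functions $u$ defining an entire
spacelike graph on which, for some curvature function $F$,
\begin{equation}\label{hyp}
|F(N,A)|\le\eps\|A\|\quad\text{at every point where}\quad\min\{\kappa^+(A),\kappa^-(A)\}\le\eta .
\end{equation}
We refer to these graphs as \textit{almost maximal}. Nothing is required at a point with one principal curvature above
$\eta$ and another below $-\eta$. At all other points, \eqref{pucci} and $\eps\le\lambda/2$ give
\begin{equation}\label{saddle}
\|A\|\le C_0\min\{\kappa^+(A),\kappa^-(A)\},\qquad C_0=2\Lambda/\lambda .
\end{equation}

Although a particular $F$ need not have any symmetry, the class $\cS(\eps,\eta)$ is invariant under translations, Lorentz
transformations and $u\mapsto-u$. If $u\in\cS(\eps,\eta)$, then $u^R\in\cS(\eps,R\eta)$, with curvature function
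$RF(N,A/R)$. Let $\cK$ be the set of limits of sequences $u_k\in\cS(\eps_k,\eta_k)$ with $\eps_k\to0$ and
$\eta_k\to\infty$. It is a closed set of $1$-Lipschitz functions, invariant under all these operations, dilations included.

Write $G(p,M)=F(\nu(p),A(p,M))$. There are universal constants $\beta_0,C>0$ such that, if $|p|<1$ and
$\beta:=W_p^2|p-q|\le\beta_0$, then $|q|<1$, $d(\nu(p),\nu(q))\le1$ and
\begin{equation}\label{near}
\tfrac12\kappa_p^\pm(M)\le\kappa_q^\pm(M)\le2\kappa_p^\pm(M),\qquad |G(q,M)-G(p,M)|\le C\beta\|M\|_p .
\end{equation}
To check this, use the Euclidean norm $|v|_*^2=\langle v,v\rangle+2\langle v,\nu(p)\rangle^2$ on $\LL^{n+1}$. We have
$|\partial_t|_*\le\sqrt2\,W_p$ and $|\xi|\le W_p|J_p\xi|_*$, so that $|J_q\xi-J_p\xi|_*\le\sqrt2\,\beta|J_p\xi|_*$. Also
$W_q/W_p=1+O(\beta)$. The metric of $\HH^n$ is at most $W_p^4|dp|^2$, whence $d(\nu(p),\nu(q))=O(\beta)$ and
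$|Tv-v|_*=O(\beta)|v|_*$. Therefore $T^{-1}J_qJ_p^{-1}=I+O(\beta)$ on $\nu(p)^\perp$. This gives the first assertion and
also $\|T^{-1}A(q,M)T-A(p,M)\|=O(\beta)\|M\|_p$. The second assertion then follows from (F1) and (F2).

Our main tool is the following two-point maximum principle. It is a Lorentzian form of the matrix inequalities of Ishii and
Lions \cite{IL}, and its constant stays bounded as $|p|\to1$.

\begin{lemma}\label{twopoint}
Let $u\in\cS(\eps,\eta)$, or let $u\in\cK$ and put $\eps=0$, $\eta=\infty$. Suppose that
\[
u(x)-u(y)-\varphi(x-y)-\psi(y)
\]
has a local maximum at $(x,y)$, where $\varphi$ and $\psi$ are $C^2$ near $x-y$ and $y$. At these points let $p=D\varphi$,
$Z=D^2\varphi$ and $P=D^2\psi$. Assume that $|p|<1$, that $\beta:=W_p^2|D\psi|<\beta_0$ and that
$\kappa_p^+(Z)+\kappa^+_p(P)<\eta/2$. Then, for a universal $C_1\ge1$,
\[
\kappa_p^-(Z)+\kappa_p^-(P)\le C_1\bigl(\kappa_p^+(P)+(\beta+\eps)\kappa_p^+(Z)\bigr).
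\]
\end{lemma}
\begin{proof}
Let first $u\in\cS(\eps,\eta)$. Then $Du(x)=p$ and $q:=Du(y)=p-D\psi$. The matrices $X=D^2u(x)$ and $Y=D^2u(y)$ satisfy
\[
X(\xi,\xi)-Y(\zeta,\zeta)\le Z(\xi-\zeta,\xi-\zeta)+P(\zeta,\zeta)
\]
for all $\xi,\zeta$. In particular,
\begin{equation}\label{four}
X\le Z,\qquad -Y\le Z+P,\qquad X-Y\le P,\qquad X-Y\le4Z+P .
\end{equation}
Put $b=\kappa_p^+(Z)+\kappa_p^+(P)$. The first two inequalities and \eqref{near} give $\kappa_p^+(X)\le b$ and
$\kappa_q^-(Y)\le2b<\eta$. Hence \eqref{hyp} and \eqref{saddle} apply at both points. Using \eqref{near} again, we obtain
$\|X\|_p+\|Y\|_p\le Cb$ and
\[
|G(p,X)|+|G(p,Y)|\le C(\beta+\eps)b .
\]
By \eqref{pucci} and the third inequality in \eqref{four},
\[
\lambda\kappa_p^-(X-Y)\le\Lambda\kappa_p^+(P)+C(\beta+\eps)b .
\]
The last two inequalities in \eqref{four} also yield $\kappa_p^-(P)\le\kappa_p^-(X-Y)$ and
$4\kappa_p^-(Z)\le\kappa_p^-(X-Y)+\kappa_p^+(P)$, and the conclusion follows.

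If $u\in\cK$, add to $\varphi$ and $\psi$ the fourth powers of the distances to $x-y$ and $y$. This makes the maximum
strict without changing $p,\beta,Z,P$. The approximating functions $u_k$ then have local maxima converging to $(x,y)$. We
apply the first case to them and let $k\to\infty$.
\end{proof}

\section{Limits of almost maximal hypersurfaces}
In this section we prove that $\cK$ consists of affine functions. The first step adapts the light ray theorem of Bartnik
and Simon \cite[Theorem 3.2]{BS}, together with its proof by a rotational barrier.

\begin{lemma}\label{light}
If $u\in\cK$ and $|u(x)-u(y)|=|x-y|$ for some $x\ne y$, then $u$ is affine and $|Du|=1$.
\end{lemma}
\begin{proof}
The graph contains a null segment. By Lemma \ref{boost}(a), it suffices to see that it contains the whole line through
this segment. If it does not, the invariances of $\cK$ allow us to assume that, for some unit vector $e$, we have $u(se)=s$
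for $|s|\le1$ and $u(se)<s$ for $s>1$. Then $u<2$ on $\partial B_2$. This is clear at $2e$, and at the other points
$u(x)\le u(-e)+|x+e|<2$.

Let $m=2C_0$ and
\[
w(x)=\int_0^{|x|}\frac{a\,ds}{\sqrt{a^2+s^{2m}}},
\]
with $a>0$ so large that $w>u$ on $\partial B_2$. Away from the origin, the graph of $w$ has principal curvatures
$a|x|^{-m-1}$, with multiplicity $n-1$, and $-ma|x|^{-m-1}$. The function $u-w$ vanishes at $0$ and is positive at $e$.

Let $u_k\to u$ as in the definition of $\cK$. For large $k$, the maximum of $u_k-w$ on $B_2$ is attained at an interior
point $x_k$, and these points stay away from $0$. At $x_k$ the two graphs have the same normal, so the shape operator $A_k$
of the graph of $u_k$ satisfies
\[
\kappa^+(A_k)\le a|x_k|^{-m-1}\le\eta_k,\qquad \kappa^-(A_k)\ge2C_0\,a|x_k|^{-m-1}.
\]
This contradicts \eqref{saddle}.
\end{proof}

Fix a universal $r>0$ with $16C_1r<1$ and $4r<\beta_0$. We measure the slope of a function at the single scale $r$ by
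\[
\mu(u)=\max\Bigl\{\frac{u(x)-u(y)}{r}:\ x,y\in B_2,\ |x-y|=r\Bigr\}.
\]
Unlike the Lipschitz constant, $\mu(u)$ is continuous in $u$. The next lemma carries any gain in slope at this scale,
however small, down to all smaller scales.

\begin{lemma}\label{slope}
Let $u\in\cK$ be $\sigma_1$-Lipschitz, and suppose that $\mu(u)\le\sigma_0<\sigma_1\le1$. Then $u$ is
$\frac12(\sigma_0+\sigma_1)$-Lipschitz on $B_{r/2}$.
\end{lemma}
\begin{proof}
Put $g=\sigma_1-\sigma_0$ and
\[
\omega(s)=\sigma_0s+\frac g2\Bigl(s-\frac{2s^{3/2}}{3\sqrt r}\Bigr),\qquad 0\le s\le r .
\]
Then $\sigma_0\le\omega'\le\sigma_0+g/2$ and $\omega''=-g/(4\sqrt{rs})$. Given $y_0\in B_{r/2}$, we claim that
\[
u(x)-u(y)-\omega(|x-y|)-gr|y-y_0|^2\le0\quad\text{for }|y-y_0|\le1,\ |x-y|\le r .
\]
The lemma follows from this on taking $y=y_0$.

Suppose that the left-hand side has a positive maximum at $(x,y)$, and let $s=|x-y|$. Then $s>0$, and $s<r$ because
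$\mu(u)\le\sigma_0$. Moreover $gr|y-y_0|^2<\sigma_1s-\omega(s)\le gs$, so that $|y-y_0|<\sqrt{s/r}<1$. The maximum is
therefore interior. In the notation of Lemma \ref{twopoint}, with $e=(x-y)/s$,
\[
p=\omega'e,\qquad Z=\omega''\,e\otimes e+\frac{\omega'}{s}(I-e\otimes e),\qquad P=2grI .
\]
Since $1-\omega'\ge g/2$, the number $W=W_p$ satisfies $gW^2\le2$. Hence
\begin{gather*}
\beta\le2gW^2\sqrt{rs}\le4r<\beta_0,\\
\kappa_p^-(Z)=\frac{gW^3}{4\sqrt{rs}},\qquad\kappa_p^+(Z)\le\frac Ws,\qquad\kappa_p^+(P)=2grW^3 .
\end{gather*}
After division by $gW^3$, Lemma \ref{twopoint} gives
\[
\frac1{4\sqrt{rs}}\le C_1\Bigl(2r+2\sqrt{\frac rs}\Bigr).
\]
This implies $1\le16C_1r$, contrary to the choice of $r$.
\end{proof}

For slopes less than one, the counterpart of Lemma \ref{light} follows from Hopf's barrier argument.

\begin{lemma}\label{hopf}
Let $u\in\cK$ be $\sigma$-Lipschitz, with $0<\sigma<1$. If $u(y_0+z)-u(y_0)=\sigma|z|$ for some $y_0$ and some $z\neq0$,
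then $u$ is affine.
\end{lemma}
\begin{proof}
Let $\varphi(\xi)=\sigma|\xi|+|\xi-z|^2$. The function
\[
h(y)=\max_{x\in\R^n}\bigl(u(x)-u(y)-\varphi(x-y)\bigr)
\]
is continuous and nonpositive, and it vanishes exactly where $u(y+z)-u(y)=\sigma|z|$. If $h\equiv0$, then $u$ has slope
$\sigma$ along the whole line $y_0+\R z$, and Lemma \ref{boost}(a) applies.

Suppose instead that $h(y_1)<0$, and put $\ell=|y_0-y_1|$. Choose $a>0$ and $0<b<\ell$ such that $h(y)\le-a$ for
$|y-y_1|=b$. For $m>0$ and $0<\delta<a$, let
\[
\psi(y)=\delta\exp(-4m\ell^2)-\delta\exp(-m|y-y_1|^2).
\]
Consider $u(x)-u(y)-\varphi(x-y)-\psi(y)$ for $x\in\R^n$ and $b\le|y-y_1|\le2\ell$. It is positive at $(y_0+z,y_0)$, and
nonpositive when $y$ lies on the boundary of the annulus. So it has a positive interior maximum, at which
$|x-y-z|^2\le\delta$.

Once $m$ is fixed, take $\delta$ so small that $|x-y|\ge|z|/2$, $|p|\le(1+\sigma)/2$ and $\beta<\beta_0$. With
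$E=\delta\exp(-m|y-y_1|^2)$, we have
\[
P=E\bigl(2mI-4m^2(y-y_1)\otimes(y-y_1)\bigr).
\]
Consequently
\[
\kappa_p^-(P)\ge(4m^2b^2-2m)E,\qquad\kappa_p^+(P)+\beta\le CmE,\qquad\kappa_p^+(Z)\le C,
\]
with $C$ independent of $m$ and $\delta$. For large $m$ this contradicts Lemma \ref{twopoint}.
\end{proof}

\begin{proposition}\label{affine}
Every $u\in\cK$ is affine.
\end{proposition}
\begin{proof}
We may assume that $u(0)=0$ and, by Lemma \ref{light}, that $\mu(u)<1$. By Lemma \ref{slope}, the hypothesis of Lemma
\ref{boost}(b) holds for $u$, and hence for all its dilations.

\textit{Step 1: some $L_pu$ has Lipschitz constant less than one.} The balanced elements of $\cK$ form a compact set, on
which $\mu<1$ by Lemma \ref{light}. Thus $\mu\le\sigma_0$ on this set for some $\sigma_0<1$. For each integer $k\ge1$
choose $p_k$ such that the dilation $(L_{p_k}u)^k$ is balanced. By Lemma \ref{slope}, $L_{p_k}u$ is
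$\frac12(1+\sigma_0)$-Lipschitz on $B_{kr/2}$. Lemma \ref{boost}(b) now shows that the $p_k$ do not accumulate on the unit
sphere. If $p$ is an accumulation point, then $L_pu$ is $\frac12(1+\sigma_0)$-Lipschitz on $\R^n$. We replace $u$ by
$L_pu$.

\textit{Step 2: blowing down.} Let $w\in\cK$ satisfy $w(0)=0$, let $\sigma$ be its best Lipschitz constant, and suppose
that $w^{R_k}\to v$ with $R_k\to\infty$. Then
\begin{equation}\label{attained}
\mu(v)=\sigma .
\end{equation}
Indeed, otherwise $\mu(w^{R_k})\le\sigma'<\sigma$ for large $k$. Lemma \ref{slope} would make $w$
$\frac12(\sigma+\sigma')$-Lipschitz on the balls $B_{rR_k/2}$, and hence on $\R^n$.

If $u$ is not constant, apply this to $w=u$ and any convergent sequence $u^{R_k}\to v$. By Step 1, \eqref{attained} and
Lemma \ref{hopf}, we get $v(x)=p\cdot x$ with $|p|<1$. Then $(L_pu)^{R_k}\to L_pv=0$. Applying \eqref{attained} to $w=L_pu$
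gives $L_pu=0$.
\end{proof}

\section{The Calabi--Bernstein theorem. Weingarten hypersurfaces}
It remains to pass from the limit $\eps\to0$ to a fixed $\eps>0$. We do so by an improvement of flatness, in the manner of
Caffarelli's perturbation method \cite[Chapter 8]{CC} and of Savin's work on flat solutions \cite{Sa}. We need the
following estimate \cite[Corollary 5.7]{CC}.

\begin{lemma}\label{CC}
Let $G_\infty$ be a function on symmetric matrices which vanishes at $0$ and satisfies {\rm (F1)}. Let $v$ be a continuous
viscosity solution of $G_\infty(D^2v)=0$ in the interior of $B_{1/2}$, with $|v|\le1$. Then $v$ is $C^1$ there, and
\[
|v(x)-v(0)-Dv(0)\cdot x|\le C_2|x|^{1+\alpha}\quad\text{on }B_{1/4}
\]
for universal $\alpha,C_2>0$.
\end{lemma}

Fix a universal $\rho\in(0,1/8)$ with $C_2(2\rho)^{1+\alpha}\le\rho/8$.

\begin{lemma}\label{flat}
There is a universal $\delta\in(0,\lambda/2]$ with the following property. Suppose that $0<E\le\delta$, that
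$u\in\cS\bigl(\delta,1/(\delta\sqrt E)\bigr)$, that $u(0)=0$ and that $|u|\le E$ on $B_1$. Then $|L_pu|\le\rho E/2$ on
$B_\rho$ for some $p$.
\end{lemma}
\begin{proof}
Suppose that $u_k,E_k$ are counterexamples for a sequence $\delta_k\to0$. Put $\eta_k=1/(\delta_k\sqrt{E_k})$ and
$v_k=u_k/E_k$.

We first show that a subsequence of $v_k$ converges. With $K=512C_1$, we claim that
\begin{equation}\label{holder}
v_k(x)-v_k(y)-K|x-y|^{1/2}-32|y-y_0|^2\le o(1)
\end{equation}
uniformly for $x,y\in B_1$ and $y_0\in B_{1/2}$. Otherwise, along a subsequence and for suitable $y_0$ depending on $k$,
the maximum in $(x,y)$ is at least some fixed $c>0$. At a maximum point, $|y-y_0|<1/4$ and $s=|x-y|\le4/K^2$, so this point
is interior. Since $u_k$ is $1$-Lipschitz, we also have $s\ge cE_k$.

We apply Lemma \ref{twopoint} to $u_k$, with $\varphi(\xi)=KE_k|\xi|^{1/2}$ and $\psi(y)=32E_k|y-y_0|^2$. Here
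$|p|=KE_k/(2\sqrt s)\to0$ and $\beta\to0$. Setting $b=KE_ks^{-3/2}$, we have
\[
\kappa_p^+(Z)=\tfrac12W_pb,\qquad\kappa_p^-(Z)=\tfrac14W_p^3b,\qquad\kappa_p^+(P)=64W_p^3E_k .
\]
As $b\le Kc^{-3/2}E_k^{-1/2}=o(\eta_k)$, the hypotheses of that lemma hold for large $k$. It gives
$b/4\le64C_1E_k+o(b)$, which is impossible because $b\ge512C_1E_k$. This proves \eqref{holder}. Taking $y=y_0$ and
repeating the proof of the Arzel\`a--Ascoli theorem, we may assume that $v_k$ converges uniformly on $B_{1/2}$ to a
continuous function $v$, with $v(0)=0$ and $|v|\le1$.

Let $G_k$ correspond to the curvature function of $u_k$. The functions $M\mapsto G_k(0,E_kM)/E_k$ vanish at $0$ and
satisfy (F1). A subsequence therefore converges to a function $G_\infty$ with the same properties. Suppose that $Q$ is a
quadratic polynomial and that $v-Q$ has a strict interior local maximum. Then $u_k-E_kQ$ has a nearby local maximum, at
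which $Du_k=O(E_k)$ and $X_k:=D^2u_k\le E_kD^2Q$. For large $k$, both \eqref{hyp} and \eqref{saddle} apply at this point.
Hence $X_k=O(E_k)$ and, by \eqref{near}, $G_k(0,X_k)=o(E_k)$. By monotonicity, $G_\infty(D^2Q)\ge0$. Minima are treated in
the same way, so $v$ is a viscosity solution of $G_\infty(D^2v)=0$.

Put $p_k=E_kDv(0)$. Lemma \ref{CC} and the choice of $\rho$ give $|u_k(x)-p_k\cdot x|\le\rho E_k/4$ on $B_{2\rho}$ for
large $k$. The boost $L_{p_k}$ sends $(x,u_k(x))$ to a point $(x',t')$ with $t'=W_{p_k}(u_k(x)-p_k\cdot x)$. Since
$p_k\to0$, for large $k$ we have $W_{p_k}\le2$, and $|x|\le2|x'|$ for all $x$. Thus $|L_{p_k}u_k|\le\rho E_k/2$ on
$B_\rho$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every $n\ge2$ and $0<\lambda\le\Lambda$ there is $\eps>0$ with the following property. Let $F$ be a curvature function,
let $\eta>0$, and let $\Sigma\subset\LL^{n+1}$ be an entire spacelike graph such that
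\[
|F(N,A)|\le\eps\|A\|
\]
at every point where the principal curvatures are all at most $\eta$, or all at least $-\eta$. Then $\Sigma$ is a
hyperplane.
\end{theorem}
\begin{proof}
Let $\delta$ be as in Lemma \ref{flat}. By Proposition \ref{affine}, the only balanced element of $\cK$ is $0$. By
compactness, there is a universal $\eps\in(0,\delta]$ such that every balanced element of $\cS(\eps,1/\eps)$ is bounded in
absolute value by $\delta/2$ on $B_1$.

Let $u\in\cS(\eps,\eta)$ with $u(0)=0$. Define
\[
\Theta(R)=\frac1R\inf_L\max_{B_R}|Lu|,\qquad \tau(R)=\frac1{(\delta\eta R)^2},
\]
where $L$ runs over all Lorentz transformations. By Lemma \ref{boost}(b), each $u^R$ has a balanced Lorentz image, and this
image lies in $\cS(\eps,R\eta)$. Hence there is $R_0$ such that $\Theta(R)\le\delta/2$ and $\tau(R)\le\delta/2$ for all
$R\ge R_0$.

Let $R\ge R_0$ and $\max\{\Theta(R),\tau(R)\}<E\le\delta$. Then $R\eta\ge1/(\delta\sqrt E)$, so Lemma \ref{flat} applies to
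$(Lu)^R$ for a suitable $L$. Letting $E$ decrease, we obtain
\[
\Theta(\rho R)\le\tfrac12\max\{\Theta(R),\tau(R)\}.
\]
We iterate this from the radius $\rho^{-j}R$ down to $R$. Since $\tau$ is decreasing, the result is
$\Theta(R)\le\max\{2^{-j}\delta,\tau(R)\}$ for every $j$. Therefore $\Theta(R)\le\tau(R)$ for $R\ge R_0$.

It follows that there are boosts with $\max_{B_k}|L_{p_k}u|=O(1/k)$. By Lemma \ref{boost}(b), the $p_k$ have an
accumulation point $p$ with $|p|<1$. Then $L_pu=0$, and $\Sigma$ is a hyperplane.
\end{proof}

The choice $F=\tr A$ gives a pinching form of the theorem of Calabi, Cheng and Yau.

\begin{corollary}\label{pinch}
For every $n\ge2$ there is $\eps_n>0$ such that the only entire spacelike graphs in $\LL^{n+1}$ with $|H|\le\eps_n\|A\|$
are the hyperplanes.
\end{corollary}

Because the inequality in Theorem \ref{main} is required only at almost convex or almost concave points, the same choice of
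$F$ solves the problem for Weingarten hypersurfaces.

\begin{corollary}\label{weingarten}
Let $f:\R^n\to[-\infty,+\infty]$ be symmetric and nondecreasing in each variable. Suppose that $f(0)=0$ and that $f$ is
differentiable at $0$, with $Df(0)\ne0$. Then the only entire spacelike graphs in $\LL^{n+1}$ satisfying
$f(\kappa_1,\dots,\kappa_n)=0$ are the hyperplanes. In particular, these are the only connected complete spacelike
solutions.
\end{corollary}
\begin{proof}
We have $f(\kappa)=a\sum_i\kappa_i+o(|\kappa|)$ with $a>0$. For small $\eta$, therefore,
\[
f(s,\dots,s,-ns)<0<f(-s,\dots,-s,ns)\quad\text{whenever }0<s<2\eta .
\]
Consider a point with $\kappa^+\le\eta$. If $\kappa^->n\kappa^+$, choose $s$ with $\kappa^+<s<\min\{2\eta,\kappa^-/n\}$.
Monotonicity then gives $f(\kappa)\le f(s,\dots,s,-ns)<0$, which is false. Hence $\|A\|\le n\eta$, and the same holds where
$\kappa^-\le\eta$. If $\eta$ is small enough, the expansion of $f$ yields $|\tr A|\le\eps\|A\|$ at all these points, and
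Theorem \ref{main} applies.
\end{proof}

Examples are $\sum_i\arctan\kappa_i=0$ and $\sum_i\log(1+\kappa_i)=0$, the latter function being extended by $-\infty$
outside its domain. For $n=2$ the second equation is a branch of the linear Weingarten relation whose complete solutions
were studied by Aledo and G\'alvez \cite{AG} through a Weierstrass representation. We know of no earlier result for general
$f$ when $n\ge3$. For the corresponding problem on surfaces in Euclidean $3$-space, see Rosenberg and Sa Earp \cite{RS} and
Fern\'andez, G\'alvez and Mira \cite{FGM}.

Another consequence concerns the scalar curvature $S$ of the induced metric.

\begin{corollary}
An entire spacelike graph with $|H|\le cS$ for some constant $c>0$ is a hyperplane. In particular, no entire spacelike
graph has bounded mean curvature and $\inf S>0$.
\end{corollary}
\begin{proof}
By the Gauss equation, $S=-2\sum_{i<j}\kappa_i\kappa_j\le n^2\kappa^+\kappa^-$. Thus $|\tr A|\le cn^3\eta\|A\|$ wherever
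$\min\{\kappa^+,\kappa^-\}\le\eta$, and we take $\eta$ small.
\end{proof}

Theorem \ref{main} also applies to anisotropic equations $\tr(B(N)A)=0$, where $B$ is a bounded, uniformly positive
definite tensor field on $\HH^n$ with bounded covariant derivative. This contrasts with Euclidean space, where Mooney and
Yang \cite{MY} found nonlinear entire anisotropic minimal graphs over $\R^4$. In two variables, extensions of the
Calabi--Bernstein theorem to other nonlinear equations have recently been obtained by Bildhauer and Fuchs \cite{BF} by
means of Calabi's duality.

Our proof gives no explicit value of $\eps$. For $n\ge4$, however, the hypothesis cannot be weakened to an inequality of
the form \eqref{saddle}. To see this, write $x=(x',x'')\in\R^2\times\R^2$ and take
\[
u(x)=c\,\frac{|x'|^2-|x''|^2}{\sqrt{1+|x|^2}},
\]
with $c>0$ so small that $|Du|\le1/2$. Then $|D^2u|\le C(1+|x|^2)^{-1/2}$. In the angular directions of the two planes, the
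eigenvalues of $D^2u$ are
\[
c\,\frac{2+|x'|^2+3|x''|^2}{(1+|x|^2)^{3/2}}\qquad\text{and}\qquad-c\,\frac{2+3|x'|^2+|x''|^2}{(1+|x|^2)^{3/2}} .
\]
So $\kappa^+$ and $\kappa^-$ are uniformly comparable on this graph, and on the cylinders over it. Nor is it enough to
assume the inequality of Theorem \ref{main} where $\|A\|\le\eta$, as a hyperboloid with principal curvatures $2\eta$ shows.

\section{Hypersurfaces with the same Riemannian and Lorentzian mean curvature}
A spacelike graph also has a mean curvature with respect to the Euclidean metric of $\R^{n+1}$. The two mean curvatures
agree exactly when
\begin{equation}\label{HRHL}
\dv\bigl(a(|Du|)\,Du\bigr)=0,\qquad a(s)=\frac1{\sqrt{1-s^2}}-\frac1{\sqrt{1+s^2}} .
\end{equation}
This is the $H_R=H_L$ equation of Albujer and Caballero \cite{AC}. They proved for $n=2$ that a solution over a domain of
infinite width is affine if it is asymptotic to a spacelike plane. The equation degenerates where $Du=0$, so it is not
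covered by Theorem \ref{main}. The estimates of Section 3 nevertheless remove the asymptotic condition for entire
solutions, in every dimension.

\begin{theorem}
Every solution $u\in C^2(\R^n)$ of \eqref{HRHL} with $|Du|<1$ is affine.
\end{theorem}
\begin{proof}
Assume that $u(0)=0$. On $\HH^n$, let $\theta$ be the distance to $\nu(0)$ and put $\gamma=(\cosh2\theta)^{-1/2}$. At
$N=\nu(p)$ with $p\neq0$ we have $\gamma^2=(1-|p|^2)/(1+|p|^2)$ and $\nabla\theta=W_pJ_p(p/|p|)$. With
$A_{\theta\theta}=\langle A\nabla\theta,\nabla\theta\rangle$, equation \eqref{HRHL} reads
\[
(1-\gamma)(\tr A-A_{\theta\theta})+(1-\gamma^3)A_{\theta\theta}=0 .
\]
So, wherever $Du\ne0$,
\[
F(N,A):=\tr A+(\gamma+\gamma^2)A_{\theta\theta}=0 .
\]
For $\lambda=1$ and a suitable $\Lambda$, this $F$ satisfies (F1). It also satisfies (F2) along geodesics which stay in
$\{\theta\ge1\}$, because $\nabla\gamma$ and $\nabla^2\theta$ are bounded there. We take $r$ and $\mu$ corresponding to
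these constants. Inequality \eqref{saddle} holds where $Du\ne0$, and by continuity on the closure of this set. Elsewhere
$A=0$, so \eqref{saddle} holds everywhere.

The proof of Lemma \ref{light} uses only \eqref{saddle}. It therefore applies to limits of Lorentz images of dilations of
$u$. By compactness, there is $\theta_0>0$ such that $\mu(v)\le\tanh\theta_0$ for every balanced function of the form
$v=(L_pu)^R$.

Such a $v$ solves a transformed equation, whose exceptional normal $L_p\nu(0)$ lies at some distance $\theta_*$ from
$\nu(0)$. Choose $\theta_1\in\{\theta_0,\theta_0+5\}$ with $\theta_*\notin(\theta_1-2,\theta_1+3)$. We run the proof of
Lemma \ref{slope} for the $C^2$ function $v$, with $\sigma_0=\tanh\theta_1$ and $\sigma_1=1$. Since
$\frac12(1+\tanh\theta_1)\le\tanh(\theta_1+1)$, the normal at the first of the two points lies in
$\{\theta_1\le\theta\le\theta_1+1\}$. The normal at the second lies within distance $1$ of it. The geodesic joining them
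thus stays at distance at least $1$ from the exceptional normal, and the proof of Lemma \ref{twopoint} is valid for $v$,
with $\eps=0$ and $\eta=\infty$. We conclude that $v$ is $\tanh(\theta_0+6)$-Lipschitz on $B_{r/2}$.

As in Step 1 of Proposition \ref{affine}, some $L_pu$ now has Lipschitz constant less than one. Hence the normals of the
graph form a bounded subset of $\HH^n$, that is, $|Du|\le\sigma$ for some $\sigma<1$.

On $[0,\sigma]$, both $a(s)$ and $(sa(s))'$ are comparable to $s^2$. We modify $a$ beyond $\sigma$ so that this holds on
$[0,\infty)$. The differential of $p\mapsto a(|p|)p$ is then comparable to $|p|^2I$, as for the $4$-Laplacian. For such
equations, Tolksdorf's theorem \cite[Theorem 1]{To} gives $\alpha>0$ and a common $C^{1,\alpha}(B_1)$ bound for all
solutions on $B_2$ whose absolute value is at most $2$. Applying it to the functions $u^R$, we get
\[
|Du(x)-Du(0)|\le C(|x|/R)^\alpha\quad\text{for }R\ge|x| .
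\]
Letting $R\to\infty$ shows that $Du$ is constant.
\end{proof}

\end{document}
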